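\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,upgreek}
\usepackage[round]{natbib}
\newcommand{\g}{\upgamma}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Constraints on Relativistic Radiation Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multifluid formulation of radiation hydrodynamics constrains the coupling between matter and photons through the second law and Onsager reciprocity. In this paper we determine the complete set of constraints on its linear coefficients, for any isotropic medium in local equilibrium. If photons are absorbed, emitted and scattered one at a time, exactly two inequalities must be added to the thermodynamic ones. We also prove that, in such a medium, the nonlinear four-force is a function of the radiation stress-energy tensor alone if and only if the opacities are grey and the scattering is coherent. Then we remove the closure assumption and find the whole region accessible to the exact radiative transport coefficients. It is delimited by $\zeta\geq15\Omega^2\eta$ and $(\kappa\Theta)^{-1}\geq2\Omega^2/\zeta+(15\eta)^{-1}$, where $\Omega$ measures the departure of the equation of state from conformality. Weinberg's relation between the two viscosities is therefore a sharp lower bound, valid for arbitrary opacities and for inelastic, anisotropic and polarised scattering. For unpolarised radiation, if two-photon absorption and emission are allowed only $\zeta\geq15\Omega^2\eta/4$ survives, and with three-photon processes only positivity does.
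\end{abstract}

\section{Introduction}

A dissipative hydrodynamic theory contains coefficients which must be supplied by microphysics. General principles restrict their values, and these restrictions are the main way of testing a prescription when the microscopic calculation is out of reach. One would like to know all of them, so that a set of coefficients passes the test precisely when some microscopic model produces it.

For a fluid coupled to radiation, the first step was taken by \citet{GAH}, hereafter GAH. They derived radiation hydrodynamics with the $M_1$ closure \citep{Levermore,Sadowski13} from the multifluid formalism of \citet{Carter}, and obtained thermodynamic constraints on the radiation four-force and on the photon production rate. Under the additional hypothesis that these hold separately for each process, they found that a force which ignores the photon number has the grey-body form close to equilibrium. They also identified a bulk-viscous limit and a heat-conducting limit of the model, leaving open the physical conditions under which the latter occurs.

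The transport coefficients of a radiating fluid can also be computed without a closure. For a grey absorber, the results of \citet{Thomas} and \citet{Weinberg} tie together the bulk viscosity $\zeta$, the shear viscosity $\eta$ and the heat conductivity $\kappa$:
\begin{equation}\label{weinberg}
\zeta=15\,\Omega^2\eta ,\qquad \kappa\Theta=5\eta ,\qquad
\Omega:=\frac13-\frac{\partial\Psi}{\partial\mathcal U}\bigg|_n .
\end{equation}
Here $\Theta$ is the temperature, $n$ is the density of matter particles, and $\Psi$ and $\mathcal U$ are the total equilibrium pressure and energy density. Scattering breaks both equalities, and its effect has been computed in several models \citep{Straumann,Udey,Schweizer,Coughlin,Poutanen}. More recently, \citet{Gav24a} obtained the whole gradient expansion of the shear channel for isotropic scattering and showed that $M_1$ leaves shear waves undamped. The grey problem has been extended to finite wavenumber \citep{Gav24b} and to second order in curved spacetime \citep{Wang}. Causality gives general upper bounds on individual coefficients, in terms of a microscopic length or time \citep{Heller,Gav26}. To our knowledge, it is not known what remains of \eqref{weinberg} for a general interaction, nor whether the constraints of GAH are complete.

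Our aim is to answer both questions. In Section~\ref{sec:multi} we obtain the optimal constraints on the multifluid, and we prove the uniqueness of the grey-body force in the nonlinear regime, imposing a condition on the total force only. In Section~\ref{sec:exact} we obtain the optimal constraints on $\zeta$, $\kappa$ and $\eta$ in the full transfer theory. We call a set of inequalities optimal if every model obeys them and every set of positive transport coefficients (or of multifluid coefficients) which obeys them strictly comes from a model. In Section~\ref{sec:limits} we use these results to settle the status of the two limits of GAH.

The signature is $(-,+,+,+)$ and $c=\hbar=k_B=1$. As in GAH, $\g$ labels the photons and denotes their density. Components of vectors refer to the rest frame of the matter.

\section{Matter and Radiation}

We recall the multifluid model and specify the microscopic models with which it will be compared.

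\subsection{The Multifluid and Its Thermodynamic Constraints}

The matter is a perfect fluid with four-velocity $u^\nu$ and temperature $\Theta$. In the multifluid, the radiation is a second perfect fluid, with four-velocity $u_\g^\nu$, temperature $\Theta^\g$ and chemical potential $-\mathbb A^\g$. Its occupation numbers are
\begin{equation}\label{BE}
N=\frac{1}{z^{-1}e^{-\beta_\nu p^\nu}-1},\qquad
z=e^{-\mathbb A^\g/\Theta^\g},\qquad \beta^\nu=\frac{u_\g^\nu}{\Theta^\g}.
\end{equation}
The photon current and the radiation stress-energy tensor obey $\nabla_\nu\g^\nu=r_\g$ and $\nabla_\rho R^{\rho\nu}=-G^\nu$. To first order around equilibrium,
\begin{equation}\label{lin}
\begin{split}
r_\g&=\Xi_{\g\g}\mathbb A^\g+\Xi_{\g T}(\Theta^\g-\Theta),\\
G^0&=k_\g\mathbb A^\g+k_T(\Theta^\g-\Theta),\qquad G^j=\chi F^j,
\end{split}
\end{equation}
where $F^j=R^{0j}$ is the radiation flux. The constraints found by GAH are
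\begin{equation}\label{GAHc}
k_\g=\Theta\,\Xi_{\g T},\qquad \Xi_{\g\g},\,k_T,\,\chi\geq0,\qquad
k_T\,\Xi_{\g\g}\geq\Theta\,\Xi_{\g T}^2 .
\end{equation}

\subsection{The Microscopic Models}\label{sec:models}

We write $\omega=p^0$, $\hat{\vect p}=\vect p/\omega$, $d\Gamma=2\,d^3p/(2\pi)^3$ and $N_0=(e^{\omega/\Theta}-1)^{-1}$. We assume that
\begin{itemize}
\item[(i)] the photons are unpolarised and obey a Boltzmann equation $p^\nu\nabla_\nu N=\omega\,\mathcal C[N]$,
\item[(ii)] the matter is in local equilibrium and the transition rates obey detailed balance,
\item[(iii)] the rates are invariant under rotations and reflections in the matter frame.
\end{itemize}

A process is a list of photon momenta $\vect p_a$ with signs $e_a$, equal to $+1$ for the photons which are destroyed and to $-1$ for those which are created. We count a process and its reverse once. Their common equilibrium rate per unit volume is a non-negative measure $dw$, and a microscopic model is a choice of $dw$ which gives a finite opacity at each frequency. For any function $\psi(\vect p)$ we set $\Delta\psi=\sum_ae_a\psi(\vect p_a)$. The collision term, with all the Bose factors, is then defined by
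\begin{equation}\label{coll}
\int d\Gamma\,\psi\,\mathcal C[N]=-\int dw\,J\,\Delta\psi,\qquad
J=\prod_{e_a=1}\frac{N_a}{N_{0a}}\prod_{e_a=-1}\frac{1+N_a}{1+N_{0a}}-(e\to-e).
\end{equation}
In particular,
\begin{equation}\label{sources}
r_\g=-\int dw\,J\,\Delta1,\qquad G^\nu=\int dw\,J\,\Delta p^\nu .
\end{equation}
The dissipative terms of the multifluid are the values of \eqref{sources} on the states \eqref{BE}.

The optimal constraints depend on which processes are allowed. We consider three nested classes.
\begin{itemize}
\item Class I contains the absorption, emission and scattering of one photon, with arbitrary dependence on frequencies and angles. It covers free-free, bound-free and line opacities, and Compton scattering at any temperature.
\item Class II also contains the simultaneous absorption or emission of two photons, as in pair creation and annihilation.
\item Class III contains all processes.
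\end{itemize}

Close to equilibrium we set $N=N_0+N_0(1+N_0)\phi$. Since $N/N_0=1+(1+N_0)\phi$ and $(1+N)/(1+N_0)=1+N_0\phi$, we have $J=\Delta\phi$ to first order. Thus $\mathcal C=-N_0(1+N_0)L\phi$, where
\begin{equation}\label{L}
\ip{\psi}{L\phi}=\int dw\,\Delta\psi\,\Delta\phi,\qquad
\ip{\psi}{\phi}:=\int d\Gamma\,N_0(1+N_0)\,\psi\phi .
\end{equation}
Differentiating the black-body densities with respect to $\Theta$ gives
\begin{equation}\label{moments}
\ip{1}{\omega}=3\g\Theta,\qquad\ip{\omega}{\omega}=3s_\g\Theta^2,
\end{equation}
where $s_\g=4a_R\Theta^3/3=b_R\g$ is the entropy density of the radiation, $a_R$ is the radiation constant and $b_R\approx3.6$.

\section{Kinetic Analysis of the Dissipative Terms}\label{sec:multi}

\subsection{The Complete Set of Constraints}\label{sec:complete}

We prove that the optimal constraints on the coefficients \eqref{lin} consist of \eqref{GAHc} together with
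\begin{equation}\label{new}
\begin{array}{ll}
\text{class I:}&\Xi_{\g T}\leq0\quad\text{and}\quad k_T\leq3s_\g\chi,\\[2pt]
\text{class II:}&\Xi_{\g T}\leq0,\\[2pt]
\text{class III:}&\text{no further condition.}
\end{array}
\end{equation}

Linearising \eqref{BE}, with $v^j$ the velocity of the radiation, we find
\begin{equation}
\phi=-\frac{\mathbb A^\g}{\Theta}+\frac{\Theta^\g-\Theta}{\Theta^2}\,\omega+\frac{v_jp^j}{\Theta},\qquad F^j=s_\g\Theta v^j .
\end{equation}
Let $\mathcal N=\Delta1$, $E=\Delta\omega$ and $\vect q=\Delta\vect p$ be the number, energy and momentum which the radiation loses in a process, and define
\begin{equation}
W_0=\int dw\,\mathcal N^2,\quad W_1=\int dw\,\mathcal NE,\quad
W_2=\int dw\,E^2,\quad W_q=\int dw\,|\vect q|^2 .
\end{equation}
We take these to be finite, as the expansion \eqref{lin} requires. Inserting $J=\Delta\phi$ into \eqref{sources} and using isotropy, we obtain
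\begin{equation}\label{dict}
\Xi_{\g\g}=\frac{W_0}{\Theta},\qquad
\Xi_{\g T}=\frac{k_\g}{\Theta}=-\frac{W_1}{\Theta^2},\qquad
k_T=\frac{W_2}{\Theta^2},\qquad\chi=\frac{W_q}{3s_\g\Theta^2}.
\end{equation}
The constraints \eqref{GAHc} follow at once, the last one being the Cauchy--Schwarz inequality $W_1^2\leq W_0W_2$.

Every process of class II has $\mathcal NE\geq0$, so that $\Xi_{\g T}\leq0$. Moreover,
\begin{equation}\label{trace}
3s_\g\chi-k_T=\frac{1}{\Theta^2}\int dw\,\Delta p_\nu\,\Delta p^\nu .
\end{equation}
The integrand vanishes for the absorption of one photon and equals $-2p_\nu p'^\nu\geq0$ for a scattering $p\to p'$. Hence the conditions \eqref{new} are necessary. The bound on $k_T$ is kinematic: in class I the matter cannot receive energy without receiving at least as much momentum.

Conversely, let the coefficients obey the reciprocal relation and satisfy the inequalities strictly. Equation \eqref{dict} assigns values with $W_0>0$, $W_0W_2>W_1^2$ and $W_q>0$. Processes with a fixed $\mathcal N$ reproduce $W_0$, $W_1$ and $W_2$ if their total rate is $W_0/\mathcal N^2$ and $E$ is distributed with
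\begin{equation}
\text{mean}=\frac{\mathcal NW_1}{W_0},\qquad
\text{variance}=\mathcal N^2\,\frac{W_0W_2-W_1^2}{W_0^2}>0 .
\end{equation}
In classes I and II the mean is positive, so we can use a gamma distribution on $E>0$. In class I we take one-photon absorption, which contributes to $W_q$ the amount $W_2<W_q$. In class II we take the absorption of two photons with opposite momenta, which has $\vect q=0$. In class III we take the conversion of three photons into two, each group having zero total momentum; again $\vect q=0$, and $E$ can have either sign. In all cases the missing part of $W_q$ is supplied by coherent scattering, which has $\mathcal N=E=0$. This proves that \eqref{new} is optimal.

\subsection{Uniqueness of the Grey-Body Force Far from Equilibrium}\label{sec:grey}

The photon number can be dropped from the model, leaving 9 degrees of freedom, when $G^\nu$ depends on the radiation only through $R^{\nu\rho}$. To first order this means $k_T=-b_Rk_\g$ (GAH), or $W_2=b_R\Theta W_1$. This condition says little about the microphysics. For example, it can be met by a low-frequency absorber together with a suitable amount of inelastic scattering, a cancellation which GAH excluded by hypothesis.

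The nonlinear theory needs no such hypothesis. Fix the state of the matter and a model of class I obeying the convergence condition \eqref{conv} below. We prove that the following are equivalent:
\begin{itemize}
\item[(a)] on some non-empty open set of states \eqref{BE} with $0<z<1$, the force $G^\nu$ is a function of $R^{\nu\rho}$;
\item[(b)] the scattering is coherent, and both the absorption opacity $\chi^A$ and the transport scattering opacity $\chi^e$ are independent of the frequency.
\end{itemize}

For absorption, $dw=\chi^A(\omega)N_0(1+N_0)d\Gamma$. We orient each scattering $p\to p'$ so that $\omega\geq\omega'$, and we set $dS=dw/[(1+N_0)(1+N_0')]$. Since $1/N_0=e^{\omega/\Theta}/(1+N_0)$, Equation \eqref{sources} becomes
\begin{equation}\label{Gfull}
\begin{split}
G^\nu={}&\int d\Gamma\,\chi^Ap^\nu(N-N_0)+\int dS\,(p-p')^\nu\big(e^{\omega/\Theta}N-e^{\omega'/\Theta}N'\big)\\
&+\int dS\,(p-p')^\nu\big(e^{\omega/\Theta}-e^{\omega'/\Theta}\big)NN' .
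\end{split}
\end{equation}
We require that a Wien spectrum exchange momentum with the matter at a finite absolute rate:
\begin{equation}\label{conv}
\int d\Gamma\,\chi^A\omega\,e^{-b\omega}+\int dS\,|\vect p-\vect p'|\,e^{\omega/\Theta-b\omega}<\infty\qquad\text{for all }b>0 .
\end{equation}

If the scattering is coherent, the last integral in \eqref{Gfull} vanishes. By isotropy the second one is then purely spatial and equal to $\int d\Gamma\,\chi^e(\omega)p^jN$, where $\chi^e$ is the scattering opacity weighted with $1-\hat{\vect p}\cdot\hat{\vect p}'$. Therefore (b) gives, in every state,
\begin{equation}\label{greyforce}
G^0=\chi^A(R^{00}-a_R\Theta^4),\qquad G^j=(\chi^A+\chi^e)F^j ,
\end{equation}
which implies (a).

Now assume (a). From $N=\sum_{k\geq1}z^ke^{k\beta_\nu p^\nu}$ we see that $R^{\nu\rho}$ is $\Li_4(z)$ times a homogeneous function of $\beta^\nu$ of degree $-4$. It is thus constant along the curves
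\begin{equation}\label{curve}
t\mapsto(z_t,t\beta^\nu),\qquad\Li_4(z_t)=t^4\Li_4(z),
\end{equation}
and (a) implies that, on an open set,
\begin{equation}\label{pde}
\bigg[\frac{4\Li_4(z)}{\Li_3(z)}\,z\frac{\partial}{\partial z}+\beta^\rho\frac{\partial}{\partial\beta^\rho}\bigg]G^\nu=0 .
\end{equation}
In a complex neighbourhood of any state we have $|N|\leq\text{const}\times e^{-b\omega}$ for some $b>0$. By \eqref{conv}, $G^\nu$ is then analytic on the connected set where $0<z<1$ and $\beta^\nu$ is timelike and future-directed. Hence \eqref{pde} holds on all of this set, and $G^\nu$ is constant along every curve \eqref{curve}.

For small $z$,
\begin{equation}\label{zexp}
G^\nu=G^\nu\big|_{N=0}+\sum_{k\geq1}z^kA^\nu(k\beta)+z^2B^\nu(\beta)+O(z^3),
\end{equation}
where $A^\nu(\beta)$ and $B^\nu(\beta)$ are the parts of \eqref{Gfull} linear and quadratic in $N$, evaluated on $N=e^{\beta_\nu p^\nu}$. We fix $t>0$ and compare the states $(z,\beta)$ and $(z_t,t\beta)$, using $z_t=t^4z+O(z^2)$. At order $z$ we get $A^\nu(t\beta)=t^{-4}A^\nu(\beta)$. The sum in \eqref{zexp} is therefore $\Li_4(z)A^\nu(\beta)$, which is the same in the two states. At order $z^2$ we are left with $B^\nu(t\beta)=t^{-8}B^\nu(\beta)$. For $\beta^\nu=bu^\nu$ this means that there are constants $A_*$ and $B_*$ such that
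\begin{align}
\frac{A_*}{b^4}&=\int d\Gamma\,\chi^A\omega\,e^{-b\omega}+\int dS\,E\,\big(e^{\omega/\Theta-b\omega}-e^{\omega'/\Theta-b\omega'}\big),\label{A}\\
\frac{B_*}{b^8}&=\int dS\,E\,\big(e^{\omega/\Theta}-e^{\omega'/\Theta}\big)e^{-b(\omega+\omega')},\label{B}
\end{align}
with $E=\omega-\omega'\geq0$.

These two scalings are incompatible unless $B_*=0$. Take $b<1/\Theta$ and put $\lambda=1-b\Theta\in(0,1)$. By concavity, $1-e^{-\lambda x}\geq\lambda(1-e^{-x})$ for $x\geq0$, so that
\begin{equation}
e^{\lambda\omega/\Theta}-e^{\lambda\omega'/\Theta}
\geq\lambda\,e^{\lambda\omega/\Theta}\big(1-e^{-E/\Theta}\big)
\geq\lambda\big(e^{\omega/\Theta}-e^{\omega'/\Theta}\big)e^{-b(\omega+\omega')} .
\end{equation}
As $\chi^A\geq0$, we conclude that $A_*b^4\geq(1-b\Theta)B_*\geq0$. The limit $b\to0$ gives $B_*=0$. The integrand of \eqref{B} is positive whenever $E>0$, so the scattering is coherent.

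Finally, we evaluate $A^0$ and $\partial A^j/\partial\beta^j$ at $\beta^\nu=bu^\nu$. Their homogeneity now reads
\begin{equation}
\int_0^\infty\chi^A\,\omega^3e^{-b\omega}d\omega\propto b^{-4},\qquad
\int_0^\infty(\chi^A+\chi^e)\,\omega^4e^{-b\omega}d\omega\propto b^{-5}.
\end{equation}
By the uniqueness of the Laplace transform, $\chi^A$ and $\chi^e$ are constant almost everywhere. This is statement (b).

In particular, no absorption opacity can be combined with Compton energy exchange to give an exact model with 9 degrees of freedom. The photon number has to be evolved, as in the scheme of \citet{Sadowski15}.

\section{Radiation as a Source of Viscosity and Heat Conduction}\label{sec:exact}

We now abandon the closure \eqref{BE} and let $N$ be determined by the Boltzmann equation.

\subsection{The Exact Transport Coefficients}

Let $Y_{\ell m}(\hat{\vect p})$ be real spherical harmonics with unit mean square. By isotropy, $L[h(\omega)Y_{\ell m}]=(L_\ell h)Y_{\ell m}$. Averaging \eqref{L} over $m$ with the addition theorem, we obtain
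\begin{equation}\label{Dl}
D_\ell[h]:=\ip{h}{L_\ell h}=\int dw\sum_{a,b}e_ae_b\,h(\omega_a)h(\omega_b)\,P_\ell(\hat{\vect p}_a\cdot\hat{\vect p}_b)\geq0,
\end{equation}
where $P_\ell$ are the Legendre polynomials. The first-order Chapman--Enskog expansion (Appendix~\ref{app:CE}) gives
\begin{equation}\label{coeff}
\zeta=\frac{3s_\g\Theta\,\Omega^2}{\chi_0},\qquad
\kappa=\frac{s_\g}{\chi_1},\qquad\eta=\frac{s_\g\Theta}{5\chi_2},
\end{equation}
in terms of three effective opacities
\begin{equation}\label{var}
\chi_\ell=\inf_h\frac{\ip{\omega}{\omega}\,D_\ell[h]}{\ip{\omega}{h}^2}.
\end{equation}
The infimum is over the real functions with $\ip{\omega}{|h|}<\infty$ and $\ip{\omega}{h}\neq0$. This is the standard variational principle of kinetic theory \citep{Kohler,Arnold}. The value $\chi_\ell=0$ corresponds to a divergent coefficient. When $L_\ell$ is the multiplication by a function $c_\ell(\omega)$, the opacity $\chi_\ell$ is its Rosseland mean,
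\begin{equation}\label{ross}
\frac{1}{\chi_\ell}=\frac{\ip{\omega}{\omega/c_\ell}}{\ip{\omega}{\omega}} .
\end{equation}
With inelastic scattering $L_\ell$ is an integral operator, and no closed formula is available in general.

\subsection{The Inequalities}\label{sec:ineq}

We prove that the optimal constraints on the effective opacities are
\begin{equation}\label{main}
\begin{array}{ll}
\text{class I:}&\chi_0\leq\chi_2\quad\text{and}\quad2\chi_0+\chi_2\leq3\chi_1,\\[2pt]
\text{class II:}&\chi_0\leq4\chi_2,\\[2pt]
\text{class III:}&\text{no condition besides }\chi_\ell\geq0 .
\end{array}
\end{equation}
For $\Omega\neq0$, the conditions of class I are equivalent to
\begin{equation}\label{mainI}
\boxed{\;\zeta\geq15\,\Omega^2\eta,\qquad
\frac{1}{\kappa\Theta}\geq\frac{2\Omega^2}{\zeta}+\frac{1}{15\eta}\;}
\end{equation}
and that of class II is equivalent to $\zeta\geq15\Omega^2\eta/4$. No microscopic parameter appears in them. This subsection deals with necessity and the next with optimality.

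Let $dw_A$, $dw_S$ and $dw_P$ be the rates of one-photon absorption, scattering and two-photon absorption. With $h'=h(\omega')$ and $\mu=\hat{\vect p}\cdot\hat{\vect p}'$, Equation \eqref{Dl} reads, in class II,
\begin{equation}\label{DII}
D_\ell[h]=\int dw_A\,h^2+\int dw_S\big[h^2+h'^2-2hh'P_\ell(\mu)\big]
+\int dw_P\big[h^2+h'^2+2hh'P_\ell(\mu)\big].
\end{equation}

Consider class I, where $dw_P=0$. For grey coherent scattering, \eqref{main} reduces to the elementary relation $0\leq1-P_2(\mu)\leq3(1-\mu)$. For inelastic scattering the product $hh'$ can be negative, and the operators $L_\ell$ need not obey the corresponding inequalities. We get around this by comparing $h$ in one channel with $|h|$ in the others, a device borrowed from the theory of Dirichlet forms and from the diamagnetic inequality \citep{Beurling,Kato}. Since $|P_2|\leq1$,
\begin{equation}\label{k1}
D_2[h]-D_0[|h|]=2\int dw_S\big[\,|hh'|-hh'P_2(\mu)\big]\geq0 .
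\end{equation}
Since $2P_2=3\mu^2-1$,
\begin{equation}\label{k2}
\begin{split}
3D_1[h]-2D_0[|h|]-D_2[|h|]&=3\int dw_S\big[(1+\mu^2)|hh'|-2\mu hh'\big]\\
&\geq3\int dw_S\,|hh'|\,(1-|\mu|)^2\geq0 .
\end{split}
\end{equation}
All three channels are driven by the same positive function $\omega$, because photons are massless. From $\ip{\omega}{|h|}\geq|\ip{\omega}{h}|$ and \eqref{var} it follows that
\begin{equation}\label{k3}
\ip{\omega}{\omega}D_\ell[|h|]\geq\chi_\ell\ip{\omega}{|h|}^2\geq\chi_\ell\ip{\omega}{h}^2 .
\end{equation}
Combining \eqref{k3} with \eqref{k1} and \eqref{k2} we find, for every $h$,
\begin{equation}
\frac{\ip{\omega}{\omega}D_2[h]}{\ip{\omega}{h}^2}\geq\chi_0,\qquad
\frac{3\ip{\omega}{\omega}D_1[h]}{\ip{\omega}{h}^2}\geq2\chi_0+\chi_2 .
\end{equation}
Taking the infimum gives the first line of \eqref{main}.

Consider now class II. As $-1/2\leq P_2\leq1$, we have $|8P_2-2|\leq6$. For either sign, therefore,
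\begin{equation}
4\big(h^2+h'^2\pm2hh'P_2\big)-(h\pm h')^2=3(h^2+h'^2)\pm(8P_2-2)hh'\geq0 .
\end{equation}
Thus $D_0[h]\leq4D_2[h]$ for every $h$, which gives the second line of \eqref{main}.

Two refinements of the class I result are proved in the appendices. Weinberg's equality $\zeta=15\Omega^2\eta$ requires that there be no scattering at angles other than $0$ and $\pi$ (Appendix~\ref{app:eq}). Furthermore, both inequalities \eqref{mainI} hold for polarised radiation (Appendix~\ref{app:pol}).

\subsection{Optimality}\label{sec:opt}

It is enough to use processes in which all the photons have the same frequency and fixed relative directions, averaged over orientations. If their frequency is distributed as $\sigma(\omega)N_0(1+N_0)d\Gamma$, they add to $L_\ell$ the multiplication by $\sigma g_\ell$, where $g_\ell=\sum_{a,b}e_ae_bP_\ell(\hat{\vect p}_a\cdot\hat{\vect p}_b)$. We need the following cases:
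\begin{equation}\label{table}
\begin{array}{ll}
\text{process}&(g_0,g_1,g_2)\\ \hline
\text{absorption of one photon}&(1,1,1)\\
\text{scattering with cosine }\mu&(0,\,2-2\mu,\,3-3\mu^2)\\
\text{absorption of two opposite photons}&(4,0,4)\\
\text{absorption of two orthogonal photons}&(4,2,1)\\
\text{absorption of three orthogonal photons}&(9,3,0)
\end{array}
\end{equation}
Let $(\chi_0,\chi_1,\chi_2)$ be positive and satisfy the relevant line of \eqref{main} strictly.

In class I, put $x=\chi_1-\chi_0$ and $y=\chi_2-\chi_0$, so that $0<y<3x$. Grey absorption with $\sigma=\chi_0$, together with grey scattering with
\begin{equation}
\mu=\frac{2y}{3x}-1\in(-1,1),\qquad\sigma=\frac{x}{2(1-\mu)},
\end{equation}
gives $L_\ell=\chi_\ell$ for $\ell=0,1,2$.

In classes II and III, we split the frequency axis into two bands of equal weight in \eqref{ross}. In the first we place the absorption of opposite photons, so that $(L_0,L_1,L_2)=(C,0,C)$ with $C$ constant. In the second we need constant values $(c_0,c_1,c_2)$ with
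\begin{equation}
\frac{1}{c_0}=\frac{2}{\chi_0}-\frac1C,\qquad\frac{1}{c_2}=\frac{2}{\chi_2}-\frac1C .
\end{equation}
For large $C$ these are positive, and $c_0<4c_2$ if $\chi_0<4\chi_2$. By \eqref{table}, scattering with $\mu=0$ and the absorption of two orthogonal photons produce any pair with $0<c_0<4c_2$. With three orthogonal photons in place of two, they produce any positive pair. Finally we add grey scattering with $\mu=-1$ in both bands, which increases $L_1$ by an arbitrary $t>0$ and leaves $L_0$ and $L_2$ unchanged. The inverse of the effective opacity for $\ell=1$ is then
\begin{equation}
\frac12\bigg(\frac1t+\frac{1}{c_1+t}\bigg),
\end{equation}
which equals $1/\chi_1$ for some $t$. This completes the proof that \eqref{main} is optimal.

\section{The Dissipative Limits of the Multifluid}\label{sec:limits}

\subsection{Bulk and Shear Viscosity}

The transport coefficients which GAH extracted from the multifluid are
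\begin{equation}\label{M}
\zeta_M=9\g^2\Omega^2\,\frac{k_T+2b_R\Theta\,\Xi_{\g T}+b_R^2\Theta\,\Xi_{\g\g}}{\Xi_{\g\g}k_T-\Theta\,\Xi_{\g T}^2},\qquad
\kappa_M=\frac{s_\g}{\chi}.
\end{equation}
In Appendix~\ref{app:RR} we show that they result from restricting \eqref{var} to linear functions of $\omega$ and to $h=\omega$, respectively. Hence $\zeta\geq\zeta_M$ and $\kappa\geq\kappa_M$ in every model, with equality for a grey absorber. The gap can be arbitrarily large. If the opacity of an absorber tends to zero in one frequency band, \eqref{ross} diverges while \eqref{M} stays finite.

The multifluid has no shear viscosity. In class I, however, \eqref{mainI} brackets $\eta$ in terms of the two coefficients which the multifluid does describe:
\begin{equation}
\frac{1}{15}\bigg(\frac{1}{\kappa\Theta}-\frac{2\Omega^2}{\zeta}\bigg)^{-1}\leq\eta\leq\frac{\zeta}{15\Omega^2}.
\end{equation}
Equation \eqref{main} also implies $\chi_0\leq\chi_1$ and $\chi_2\leq3\chi_1$, namely
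\begin{equation}\label{floor}
\zeta\geq3\Omega^2\kappa\Theta,\qquad\eta\geq\frac{\kappa\Theta}{15}.
\end{equation}
Thus the radiative conductivity, which is the quantity given by Rosseland opacity tables, bounds both viscosities from below. For example, a non-relativistic ideal gas with ratio $\alpha_P$ of radiation to gas pressure has $\Omega=-1/[3(1+8\alpha_P)]$, and so $\zeta\geq\kappa\Theta/[3(1+8\alpha_P)^2]$ for any opacities of class I.

\subsection{Heat Conduction}

The heat-conducting limit of GAH imposes $\mathbb A^\g=0$ and $\Theta^\g=\Theta$ at finite $\chi$. For this to arise dynamically, both scalar affinities must relax instantaneously, which requires $k_T\to\infty$. GAH observed that the grey-body force does not allow it. By \eqref{new}, no model of class I does. The obstruction is independent of the closure, because by \eqref{floor} a fluid of class I with $\kappa>0$ cannot be inviscid.

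In class II the limit exists. Take grey absorption $\chi^A$, grey isotropic coherent scattering $\chi^e$, and the absorption and emission of opposite photons with strength $C$. From \eqref{table},
\begin{equation}
L_0=\chi^A+C,\qquad L_1=\chi^A+\chi^e,\qquad L_2=\chi^A+\chi^e+C .
\end{equation}
The matrix with entries $W_0,W_1,W_2$ is $\chi^A+C$ times the Gram matrix of $1$ and $\omega$, so both its eigenvalues diverge as $C\to\infty$, while $\chi=\chi^A+\chi^e$ is unchanged. The exact coefficients become
\begin{equation}
\zeta=\eta=0,\qquad\kappa=\frac43\frac{a_R\Theta^3}{\chi^A+\chi^e},
\end{equation}
which are those of the heat-conducting fluid of GAH. In view of \eqref{trace}, any realisation of this limit needs processes with timelike momentum transfer, such as the annihilation of pairs nearly at rest.

\section{Limitations of the Analysis}

We have treated the matter as an isotropic perfect fluid. The bounds therefore concern the radiative part of the transport coefficients, and they do not cover strongly magnetised media. Neutrinos carrying a net lepton number are also excluded, since they bring an additional conserved density.

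Optimality is meant within the models of Section~\ref{sec:models}. The rates used to fill the allowed regions are idealised, and we do not claim that known materials realise all of them. Their role is to show that a stronger bound needs more information about the medium. Polarisation has been included only in \eqref{mainI} and its consequences.

Finally, a real plasma always has some processes outside class I, such as double Compton scattering. If they add to each $D_\ell[h]$ at most a fraction $\delta$ of its class I value, for all $h$, then by \eqref{var} each $\chi_\ell$ grows by at most a factor $1+\delta$. The first line of \eqref{main} then holds with its right-hand sides multiplied by $1+\delta$. When such processes dominate, the class I bounds need not apply.

\section{Conclusions}

We have determined which dissipative coefficients of radiation hydrodynamics can come from kinetic theory. The thermodynamic constraints of GAH are complete when arbitrary multi-photon processes are allowed. For ordinary absorption, emission and scattering they must be supplemented by $\Xi_{\g T}\leq0$ and $k_T\leq3s_\g\chi$, and no other inequality can be added. In the same class, a nonlinear force which ignores the photon number, even on a small open set of states, can only come from a grey medium with coherent scattering.

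In the second part we solved the same problem without a closure. The grey-body equalities \eqref{weinberg} lie where the two boundaries of the allowed region \eqref{mainI} meet, and that region does not grow when frequency dependence, inelastic scattering or polarisation are included. It does grow with two-photon absorption and emission, which lower the bound on $\zeta/\eta$ by a factor of four and remove the bound on $\kappa$. These are also the simplest processes which allow a radiating fluid to conduct heat without being viscous.

\appendix

\section{Calculations}

\subsection{The Chapman--Enskog Expansion}\label{app:CE}

To first order in the gradients we can replace $N$ with $N_0$ on the left-hand side of the Boltzmann equation, where $p^\nu\nabla_\nu N_0=N_0(1+N_0)p^\nu p^\rho\nabla_\nu(u_\rho/\Theta)$. Let $\theta$, $a_j$ and $\sigma_{jk}$ be the expansion, acceleration and shear of the matter. At zeroth order the total entropy per particle is conserved, and a Maxwell relation gives $u^\nu\nabla_\nu\ln\Theta=-\theta\,(\partial\Psi/\partial\mathcal U)_n$. Therefore
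\begin{equation}
L\phi=-\frac{\omega}{\Theta}\Big[\Omega\theta+\hat p^j(\nabla_j\ln\Theta+a_j)+\hat p^j\hat p^k\sigma_{jk}\Big].
\end{equation}
The three terms have $\ell=0,1,2$. We obtain $\phi$ by replacing $\omega$ in each of them with the solution $h_\ell$ of $L_\ell h_\ell=\omega$. The corrections to the radiation energy density, flux and trace-free stress are then
\begin{equation}
\delta\varepsilon=-\frac{\ip{\omega}{h_0}}{\Theta}\Omega\theta,\qquad
F_j=-\frac{\ip{\omega}{h_1}}{3\Theta^2}(\nabla_j\Theta+\Theta a_j),\qquad
\pi_{jk}=-\frac{2\ip{\omega}{h_2}}{15\Theta}\sigma_{jk}.
\end{equation}
The bulk stress is the excess of the pressure over its equilibrium value at the same $n$ and total energy density:
\begin{equation}
\Pi=\frac{\delta\varepsilon}{3}-\frac{\partial\Psi}{\partial\mathcal U}\bigg|_n\delta\varepsilon=\Omega\,\delta\varepsilon .
\end{equation}
Comparing with $\Pi=-\zeta\theta$, $F_j=-\kappa(\nabla_j\Theta+\Theta a_j)$ and $\pi_{jk}=-2\eta\sigma_{jk}$, and using \eqref{moments}, we obtain \eqref{coeff} with $\chi_\ell=\ip{\omega}{\omega}/\ip{\omega}{h_\ell}$. By the Cauchy--Schwarz inequality,
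\begin{equation}
\ip{\omega}{h}^2=\ip{h_\ell}{L_\ell h}^2\leq\ip{\omega}{h_\ell}\,D_\ell[h],
\end{equation}
with equality for $h=h_\ell$. This is \eqref{var}.

\subsection{The Case of Equality}\label{app:eq}

Consider a model of class I with $\chi_0=\chi_2>0$, and let $h=h_2$ be the Chapman--Enskog solution. Then \eqref{k1}, and \eqref{k3} with $\ell=0$, must be equalities. It follows that $h\geq0$ and that $h$ also minimises \eqref{var} for $\ell=0$. Thus $L_0h$ is a positive multiple of $\omega$. For any non-negative $\psi(\omega)$ supported where $h=0$, on the other hand,
\begin{equation}
\ip{\psi}{L_0h}=-\int dw_S\,(\psi h'+\psi'h)\leq0 .
\end{equation}
Hence $h>0$ almost everywhere. Equality in \eqref{k1} now requires $P_2(\mu)=1$, namely $\mu=\pm1$, for almost every scattering.

\subsection{The Multifluid Coefficients}\label{app:RR}

From \eqref{Dl} we have $D_1[\omega]=W_q$. By \eqref{moments} and \eqref{dict}, the trial function $h=\omega$ gives $\chi_1\leq\chi$.

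For $\ell=0$ we have $D_0[x+y\omega]=W_0x^2+2W_1xy+W_2y^2$ and $\ip{\omega}{x+y\omega}=3\g\Theta(x+b_R\Theta y)$. Maximising over $x$ and $y$,
\begin{equation}
\zeta=\frac{\Omega^2}{\Theta}\sup_h\frac{\ip{\omega}{h}^2}{D_0[h]}
\geq9\g^2\Omega^2\Theta\,\frac{W_2-2b_R\Theta W_1+b_R^2\Theta^2W_0}{W_0W_2-W_1^2}.
\end{equation}
With \eqref{dict}, the right-hand side is $\zeta_M$. GAH write the prefactor in \eqref{M} as the square of the adiabatic derivative of $\g/n$ with respect to $1/n$. Since $\g\propto\Theta^3$, this derivative is $3\g\Omega$.

\section{Polarised Radiation}\label{app:pol}

We show that the first line of \eqref{main} holds when the occupation number is replaced by a Hermitian $2\times2$ matrix $\varrho(\vect p)$ acting on the polarisation space. By assumption (iii) the medium has neither dichroism nor birefringence. Each scattering channel $\vect p\to\vect p'$ has an amplitude matrix $M$, which we normalise to $\|M\|=1$, where $\|X\|^2=\tfrac12\tr X^\dagger X$. The measure $dw_S$ now runs over the channels as well. A channel contributes to the rate of change of $\varrho(\vect p)$ the usual gain and loss terms \citep[see e.g.][]{Sigl,Nagirner},
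\begin{equation}
\tfrac12\,dS\,\Big[e^{\omega'/\Theta}\{M^\dagger\varrho'M,1+\varrho\}-e^{\omega/\Theta}\{M^\dagger(1+\varrho')M,\varrho\}\Big],
\end{equation}
and similarly for $\varrho'$, with $M$ and $M^\dagger$ exchanged. For $\varrho=N_0+N_0(1+N_0)\phi$ this becomes $dw_S[M^\dagger\phi'M-\tfrac12\{M^\dagger M,\phi\}]$ to first order. Including $\tfrac12\tr$ in the scalar product, we find
\begin{equation}\label{Dpol}
\ip{\phi}{L\phi}=\int dw_A\|\phi\|^2+\int dw_S\|M\phi-\phi'M\|^2 .
\end{equation}

The driving terms of Appendix~\ref{app:CE} are unpolarised. Denoting the average over $m$ by a bar, Equation \eqref{var} is replaced by
\begin{equation}
\chi_\ell^{\rm pol}=\inf\frac{\ip{\omega}{\omega}\,\overline{\ip{\phi_m}{L\phi_m}}}{\Big(\overline{\ip{\omega Y_{\ell m}}{\phi_m}}\Big)^2},
\end{equation}
where the multiplet $\phi_m$ transforms like $Y_{\ell m}$ under rotations and reflections. Unpolarised multiplets give back $\chi_\ell$. Linear polarisation has spin weight 2 and occurs only for $\ell\geq2$, while circular polarisation has the opposite parity. Therefore $\chi_0^{\rm pol}=\chi_0$, $\chi_1^{\rm pol}=\chi_1$ and $\chi_2^{\rm pol}\leq\chi_2$, and the inequality $2\chi_0+\chi_2\leq3\chi_1$ carries over.

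For the other inequality, take any multiplet with $\ell=2$. The matrix $\overline{\phi_m(\vect p)^2}$ is invariant under the rotations and reflections which fix $\vect p$, so it equals $f(\omega)^2$ times the identity, with $f\geq0$. It follows that $\overline{\|M\phi_m\|^2}=f^2$ and $\overline{\|\phi_m'M\|^2}=f'^2$. The triangle inequality gives $\overline{\|M\phi_m-\phi_m'M\|^2}\geq(f-f')^2$, and from \eqref{Dpol}
\begin{equation}
\overline{\ip{\phi_m}{L\phi_m}}\geq D_0[f].
\end{equation}
Since $\overline{Y_{2m}^2}=1$, the Cauchy--Schwarz inequality gives $|\overline{Y_{2m}\tfrac12\tr\phi_m}|\leq f$, and so $|\overline{\ip{\omega Y_{2m}}{\phi_m}}|\leq\ip{\omega}{f}$. We conclude that $\chi_2^{\rm pol}\geq\chi_0=\chi_0^{\rm pol}$.

\end{document}
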